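\documentclass[aps,pre,twocolumn,floatfix]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\im}{\mathrm{Im}\,}

\begin{document}

\title{Critical laws of front explosion in a periodically forced surface reaction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fronts between phase-locked states of a forced reaction-diffusion system may explode when the forcing is weakened. For catalytic CO oxidation on Pt(110) this transition has been known only from simulations. We prove that it occurs in the standard model of the reaction near its Hopf bifurcation, for sinusoidal 2:1 forcing and for phase-modulated 3:1 forcing, and obtain the thresholds in closed form. The proof rests on equations of motion for $n$:1 fronts with a periodic interior, which hold for oscillations of any amplitude and shape. If the interior is locked $m$:1 with $m$ prime to $n$, an exploding front has exactly zero velocity. The transition can be continuous, with a logarithmically diverging width and a vanishing velocity. In the 3:1 regime it can also be discontinuous: the velocity then winds around the critical amplitude on a logarithmic spiral, arbitrarily many fronts coexist, and their direction of motion reverses infinitely often. Both scenarios are shown to occur in the CO oxidation model.
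\end{abstract}

\maketitle

\section{Introduction}

Reactions on catalyst surfaces sustain oscillations, traveling waves and chemical turbulence. The oxidation of CO on Pt(110) is among the best understood examples, since much of its behavior is captured by the three-variable model of Krischer, Eiswirth and Ertl \cite{KEE}. The reaction can be forced uniformly in space through the CO pressure, and a number of resonant patterns have been produced in this way \cite{Bertram,Bodega}.

Resonant forcing selects several equivalent phases of the oscillation, and domains of different phase are separated by fronts. Simulations of coupled maps \cite{KLOP,KLP} and of the forced complex Ginzburg-Landau equation (CGLE) \cite{HK1,HK2,HK3} revealed that such a front can explode: beyond a critical parameter value its interior invades both domains. Davidsen, Mikhailov and Kapral \cite{DMK} found this transition in simulations of the CO oxidation model. Under 2:1 forcing a stationary front gave way to turbulence. Under 3:1 forcing a moving front slowed down, came to rest at the explosion point, and opened into a labyrinth locked 2:1. They also saw an abrupt change between a thin fast front and a thick slow one. The laws obeyed by the width and velocity near the transition were left undetermined.

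Analytical results are available for related problems. An interface between two ordered phases of the Potts model can be wetted by the disordered phase \cite{DS,TW}. In the 4:1 forced CGLE a $\pi$ front can split into two $\pi/2$ fronts \cite{EHM}. Fronts with oscillating tails lock at discrete distances \cite{CER}, which leads to the collapsed snaking of stationary states \cite{KW}; such states have been studied in detail for the 2:1 forced CGLE \cite{BYK}. Spiral bifurcation curves are familiar near heteroclinic cycles of ordinary differential equations \cite{GS}. Moving walls between three equivalent states have recently been computed for an active Potts model \cite{Tateyama}. To our knowledge, no front explosion has been established analytically for a chemical model, and no law for the velocity of a 3:1 front near its explosion has been derived.

In this paper both are done. Section~\ref{sec:n} derives the critical laws for any $n$:1 resonance, from hypotheses on a single edge of the front. Sections~\ref{sec:hopf}--\ref{sec:3} verify these hypotheses for the CO oxidation model under 2:1 and 3:1 forcing, with the rate constants and oxygen pressure of Ref.~\cite{DMK}. The explosions constructed there occur close to the Hopf bifurcation and have a uniform interior. The operating point simulated in Ref.~\cite{DMK}, and turbulent interiors, lie outside this construction.

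\section{Forced Surface Reaction}

\subsection*{Model}

The CO coverage $u$, the oxygen coverage $v$ and the fraction $w$ of unreconstructed surface obey \cite{KEE,DMK}
\begin{align}
u_t&=k_1p_{CO}(1-u^3)-k_2u-k_3uv+D\nabla^2u,\notag\\
v_t&=k_4p_{O_2}(0.4+0.2w)(1-u-v)^2-k_3uv,\notag\\
w_t&=k_5\left\{[1+e^{(0.35-u)/0.05}]^{-1}-w\right\}.\label{kee}
\end{align}
In units of seconds, mbar and $\mu$m, the constants are $k_1=3.14\times10^5$, $k_2=10.21$, $k_3=283.8$, $k_4=5.86\times10^5$, $k_5=1.61$, $D=40$ and $p_{O_2}=1.2\times10^{-4}$. For the 2:1 resonance we take
\begin{equation}
p_{CO}=p_0(1-a\cos\omega_ft).\label{f2}
\end{equation}
For the 3:1 resonance we use a weakly phase-modulated signal,
\begin{equation}
p_{CO}=p_0\Big\{1-a_c\cos\Big[(\omega_f+\Omega)t-\frac{2a}{a_c}\sin\Omega t\Big]\Big\},\label{f3}
\end{equation}
with $\omega_f/\Omega$ an integer. To leading order in $a/a_c$, its component at the resonant frequency $\omega_f$ has amplitude $a$. In both cases $a$ is the control parameter.

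\subsection*{Fronts with a periodic interior}

Consider, more generally, any reaction-diffusion system with smooth kinetics and forcing period $T$, which need not be the shortest period. Some species may be immobile. The domain is the strip $x\in\mathbb R$, $0\le y\le L$, with no-flux walls. Suppose that there are $n$ homogeneous locked states of period $nT$, and another state $B$ of period $mT$, with $m$ and $n$ coprime. The state $B$ will form the interior of the front. It is independent of $x$ but may depend on $y$. For example, $n=3$, $m=2$ allows stripes that are locked 2:1 and run across a 3:1 front.

Let $\Psi_a$ advance the concentrations from time $0$ to $mT$. Then $\Phi_a=\Psi_a^n$ advances them by $P=nmT$. Coprimality allows us to label the locked states so that $\Psi_a\mathbf c_j=\mathbf c_{j+1}$, with $j$ taken modulo $n$.

We work with bounded uniformly continuous functions and the supremum norm, cutting off the kinetics far from the states of interest. A weight is a function $\rho(x)>0$ with bounded logarithmic derivative, and $h=O(\rho)$ means $|h|\le C\rho$. The heat kernel has all exponential moments. Duhamel's formula and Gronwall's inequality therefore give
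\begin{equation}
\Psi_a^{(k)}(\mathbf c)[h_1,\dots,h_k]=O(\rho_1\cdots\rho_k)\label{local}
\end{equation}
whenever $h_i=O(\rho_i)$, and the same for derivatives with respect to $a$. Section~\ref{sec:n} uses only this locality and the symmetry under translation and reflection of $x$. It thus also applies after a change of variables with these properties.

We call a front between a locked state and $B$ an edge, and make three hypotheses at an amplitude $a=a^*$. The subscript $a^*$ is omitted.

(H1) \emph{An edge is at rest.} There is a fixed point $E$ of $\Phi$, smooth in $x$, with $E\to\mathbf c_0$ as $x\to-\infty$ and $E\to B$ as $x\to+\infty$.

(H2) \emph{The edge is stable and responds to the forcing.} The operator $M=\Phi'(E)$ has the simple eigenvalue 1 with eigenfunction $E_x$, and the rest of its spectrum lies in a disk of radius less than 1. The left eigenfunctional $\psi$, normalized by $\psi(E_x)=1$, satisfies
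\begin{equation}
\chi\equiv-\psi\big(\partial_a\Phi(E)\big)/P>0.
\end{equation}

(H3) \emph{The tail consists of Floquet modes.} For some $\vartheta>0$, $\psi$ is bounded on functions that are $O(1+e^{\vartheta x})$, $E_x=O(e^{-\vartheta x})$, and
\begin{equation}
E-B=\sum_\lambda e^{-\lambda x}\phi_\lambda(y)+O(e^{-2\vartheta x}).\label{tail}
\end{equation}
The sum is finite and $\vartheta<\re\lambda<2\vartheta$. Each term is an eigenfunction of $\Psi'(B)$ with an eigenvalue $\zeta_\lambda$ satisfying $\zeta_\lambda^n=1$.

The edge from $\mathbf c_j$ to $B$ is $E_j=\Psi^jE$. A front from $\mathbf c_0$ to $\mathbf c_j$ is approximated by
\begin{equation}
U=E(x-x_L)+E_j(x_R-x)-B.
\end{equation}
Its width is $\Delta=x_R-x_L$ and its position is $x_f=(x_L+x_R)/2$. A \emph{wide front} is a state $U+r$ with $\Delta$ large and $\|r\|$ small. As in Ref.~\cite{DMK}, $v_f$ and $v_\Delta$ are the long-time mean rates of change of $x_f$ and $\Delta$, and $\Delta_0$ is the mean width when $\Delta$ stays bounded. Statements about bounded fronts hold for every limit point of these averages.

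\section{$n$:1 forcing}
\label{sec:n}

\subsection*{Motion of the edges}

Put $\delta=a-a^*$ and $K_\lambda=\psi\big((M-1)e^{\lambda x}\phi_\lambda\big)/P$. Define the real functions
\begin{align}
W(\Delta)&=2\sum_\lambda K_\lambda\,\re(\zeta_\lambda^j)\,e^{-\lambda\Delta},\notag\\
V(\Delta)&=-i\sum_\lambda K_\lambda\,\im(\zeta_\lambda^j)\,e^{-\lambda\Delta}.
\end{align}

\textbf{Theorem 1.} \emph{Assume (H1)--(H3) and let $|\delta|$ be small. As long as $\Delta$ exceeds a fixed constant, a wide front has the form $U+r_l$ at the times $lP$, with}
\begin{equation}
\|r_l\|\le C\big(|\delta|+e^{-\vartheta\Delta_l}+e^{-\nu l}\|r_0\|\big)\label{rem}
\end{equation}
\emph{for some $\nu>0$. With $\eta=|\delta|+e^{-\vartheta\Delta_l}+\|r_l\|$,}
\begin{align}
(\Delta_{l+1}-\Delta_l)/P&=W(\Delta_l)-2\chi\delta+O(\eta^2),\label{width}\\
(x_{f,l+1}-x_{f,l})/P&=V(\Delta_l)+O(\eta^2).\label{drift}
\end{align}
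\emph{If $\Delta_l\to\infty$, then $v_f=0$ exactly, and $v_\Delta=-2\chi\delta+O(\delta^2)$ is the same for all $j$.}

The method of proof is the projection on translation modes used in weak interaction theory \cite{CER,Ei}. The new element is the way in which the phase shift $j$ enters.

\emph{Proof.} We first compare the two edges. Let $M_j=\Phi'(E_j)$, $M_B=\Phi'(B)$ and $\mathcal A=(\Psi^j)'(E)$. The operators $M$ and $M_j$ are products of the same two factors in opposite orders. Hence $E_j$ satisfies the spectral part of (H2), $M_j\mathcal A=\mathcal AM$, and its eigenfunctional obeys $\psi_j\mathcal A=\psi$. Differentiating $\Psi_a^j\Phi_a=\Phi_a\Psi_a^j$ with respect to $a$ at $E$ and applying $\psi_j$ shows that both edges have the same $\chi$.

By Eq.~(\ref{local}), $E_j$ has the tail (\ref{tail}) with $\phi_\lambda$ replaced by $\zeta_\lambda^j\phi_\lambda$. For $g=e^{\lambda x}\phi_\lambda$, reflection symmetry and Eq.~(\ref{local}) give $\mathcal Ag=\zeta_\lambda^jg+O(1+e^{\vartheta x})$. The functional $\psi_j(M_j-1)$ annihilates the last term, so
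\begin{equation}
\zeta_\lambda^j\psi_j\big((M_j-1)g\big)=\psi_j\big(\mathcal A(M-1)g\big)=PK_\lambda.\label{recip}
\end{equation}

Next we compute the defect of $U$. Write $U=B+q_L+q_R$, and let $M_{L,R}$ and $\psi_{L,R}$ belong to the two displaced edges. The weights
\begin{equation*}
\rho_L=\min(1,e^{-\vartheta(x-x_L)}),\quad\rho_R=\min(1,e^{-\vartheta(x_R-x)})
\end{equation*}
satisfy $q_{L,R}=O(\rho_{L,R})$ and $\rho_L\rho_R\le e^{-\vartheta\Delta}$. Since $\psi_L$ is bounded on functions that are $O(1/\rho_L)$, it maps $O(\rho_R)$ to $O(e^{-\vartheta\Delta})$. The states $B$, $B+q_L$ and $B+q_R$ are fixed by $\Phi$, and therefore
\begin{align}
\Phi(U)-U&=\int_0^1\!\!\int_0^1\Phi''(B+sq_L+s'q_R)[q_L,q_R]\,ds\,ds'\notag\\
&=(M_L-M_B)q_R+O(\rho_L\rho_R^2).
\end{align}
The first line is $O(e^{-\vartheta\Delta})$. In the second line we insert the tail expansion of $q_R$ and use $M_Bg=g$. Both remainders are $O(e^{-2\vartheta\Delta}/\rho_L)$. Also $\partial_a\Phi(U)=\partial_a\Phi(B+q_L)+O(\rho_R)$. Thus
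\begin{equation}
\frac{\psi_L(\Phi_a(U)-U)}{P}=-\chi\delta+\sum_\lambda K_\lambda\zeta_\lambda^je^{-\lambda\Delta}+O(\eta^2).\label{left}
\end{equation}
By Eq.~(\ref{recip}), the right edge obeys the same formula with $\zeta_\lambda^{-j}$ in place of $\zeta_\lambda^j$.

We now control the remainder. The matrix formed by applying $\psi_{L,R}$ to $-\partial U/\partial x_L$ and $\partial U/\partial x_R$ is the identity up to $O(e^{-\vartheta\Delta})$. By the implicit function theorem, $x_L$ and $x_R$ can be fixed by requiring $\psi_L(r)=\psi_R(r)=0$. Choose $l_0$ so that $M^{l_0}$ and $M_j^{l_0}$ have norm at most $1/8$ on the kernels of $\psi$ and $\psi_j$. To the left of $x_f$,
\begin{equation*}
\Phi'(U)^{l_0}r-M_L^{l_0}r=O(\rho_R\|r\|)=O(e^{-\vartheta\Delta/2}\|r\|),
\end{equation*}
and likewise with $M_R$ to the right. Hence $\|\Phi'(U)^{l_0}r\|\le\|r\|/4$ for large $\Delta$.

One period takes $U+r$ to $U+z$, where $z=\Phi_a(U)-U+\Phi'(U)r+O(\eta\|r\|)$. Restoring the constraints moves the edges outward by $\psi_{L,R}(z)+O(\eta^2)$. Because $\psi_{L,R}(\Phi'(U)r)=O(e^{-\vartheta\Delta}\|r\|)$, Eq.~(\ref{left}) and its counterpart give Eqs.~(\ref{width}) and (\ref{drift}). The new remainder is $\Phi'(U)r+O(|\delta|+e^{-\vartheta\Delta}+\|r\|^2)$. It follows that
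\begin{equation*}
\|r_{l+l_0}\|\le\|r_l\|/2+C(|\delta|+e^{-\vartheta\Delta_l}).
\end{equation*}
Since $\Delta$ changes little in $l_0$ steps, this implies Eq.~(\ref{rem}).

For the last assertion consider a single edge $E+r$, with $\psi(r)=0$ and $\|r\|\le r_*$. Apply $\Phi_a^{l_0}$ and translate the result to restore the constraint. For small $r_*$ and still smaller $|\delta|$, this defines a map $\mathcal R$ of the ball into itself. The map also preserves the Lipschitz bound $|r_x|\le1$, as one sees by differentiating in $x$ and using $ME_x=E_x$ and $\psi(r_x)=O(\|r\|)$.

For two remainders $r$ and $r'$, the translations differ by $O(r_*\|r-r'\|)$ because $\psi M(r-r')=0$. If one of the two obeys the Lipschitz bound, it follows that $\|\mathcal Rr-\mathcal Rr'\|\le\|r-r'\|/2$. So $\mathcal R$ has a fixed point that attracts the whole ball. This is a traveling edge with outward speed $s(a)=-\chi\delta+O(\delta^2)$. Its image under $\Psi_a^j$ is the corresponding edge near $E_j$, which therefore has exactly the same speed.

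Finally, follow an exploding front for a fixed number $l'$ of periods, starting at period $l$. Near the left edge it differs by $O(C^{l'}\rho_R)$ from the single-edge solution with the same initial remainder. Letting $l\to\infty$ and then $l'\to\infty$ shows that this edge has asymptotic outward speed $s(a)$. The same holds on the right, so $v_f=0$ and $v_\Delta=2s(a)$. $\square$

\subsection*{Critical behavior}

The slowest tail determines the nature of the transition.

\textbf{Theorem 2.} \emph{Assume (H1)--(H3), and let $\sigma$ be the smallest value of $\re\lambda$.}

\emph{(a) Continuous explosion. Suppose that $W(\Delta)\sim W_0e^{-\sigma\Delta}$ with $W_0>0$. For small $\delta<0$ all wide fronts explode. For small $\delta>0$ they remain bounded, and}
\begin{align}
\Delta_0&=\frac1\sigma\ln\frac{W_0}{2\chi\delta}+o(1),\label{log}\\
v_f&=\overline{V(\Delta_l)}+O(\delta^{2\vartheta/\sigma})=O(\delta),\label{vel}
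\end{align}
\emph{where the bar is a time average.}

\emph{(b) Spiral explosion. Let $n=3$ and $j=1$. Suppose that the slowest modes are one conjugate pair, with $\lambda=\sigma+i\kappa$, $\kappa\neq0$, $\zeta_\lambda=e^{2\pi i/3}$ and $K=K_\lambda\ne0$. Then every front that stays wide and bounded satisfies}
\begin{equation}
\chi(a^*-a)+\frac{i\,v_f}{\sqrt3}=Ke^{-\lambda\Delta_0}[1+o(1)]\label{spiral}
\end{equation}
\emph{as $\Delta_0\to\infty$. Conversely, every half-turn of this spiral on which $a$ decreases with $\Delta_0$ is realized by an open set of initial conditions, except possibly in $o(1)$ neighborhoods of its ends.}

\emph{Proof.} The decaying term in Eq.~(\ref{rem}) has a summable effect and can be ignored. Since $\sigma<2\vartheta$, the error in Eq.~(\ref{width}) is $o(e^{-\sigma\Delta})+O(\delta^2)$.

Let $\Delta_l$ be bounded, and let $I$ be the interval between its lower and upper limits. Either $I$ is a point and the steps tend to zero, or each interior point of $I$ is crossed in both directions. The function $W$ changes by $O(\eta^2)$ in one step. In either case, $W-2\chi\delta=O(\eta^2)$ throughout $I$. Under the assumptions of (a) or (b), this forces $\delta=O(e^{-\sigma\Delta})$ and $|I|=o(1)$.

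In case (a), the steps are positive for $\delta<0$. For $\delta>0$ they are positive below, and negative above, an $o(1)$ neighborhood of the value (\ref{log}). Averaging Eq.~(\ref{drift}) then gives Eq.~(\ref{vel}).

In case (b), up to terms $o(e^{-\sigma\Delta})$,
\begin{equation}
W=-2\re(Ke^{-\lambda\Delta}),\quad V=\sqrt3\,\im(Ke^{-\lambda\Delta}),\label{WV}
\end{equation}
which gives Eq.~(\ref{spiral}). Where $W-2\chi\delta$ crosses zero with negative slope, Eq.~(\ref{width}) maps a short interval into itself. This proves the converse. $\square$

Several consequences of Eq.~(\ref{spiral}) hold to leading order. Trapping intervals recur with spacing $2\pi/|\kappa|$ until $e^{-\sigma\Delta}$ falls to the size of $|\delta|$. The number of coexisting fronts is therefore
\begin{equation}
\frac{|\kappa|}{2\pi\sigma}\ln\frac1{|a-a^*|}+O(1).
\end{equation}
Each branch spans half a turn, so the front reverses its direction once on every branch.

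The ends of a branch are given by $\re(\lambda Ke^{-\lambda\Delta_0})=0$. The lower end lies below $a^*$. When $a$ is decreased past it, the front explodes, because all later minima of $W$ are shallower. The velocity just before this event and the growth rate just after it are related by
\begin{equation}
|v_f|/v_\Delta=\sqrt3\,\sigma/(2|\kappa|),\label{ratio}
\end{equation}
which involves only the decay rate and wave number of the tail.

If the pair in (b) has $\kappa=0$ and $\re K<0$, case (a) applies instead. Equation~(\ref{WV}) then gives
\begin{equation}
v_f=-\sqrt3\,\chi\,\frac{\im K}{\re K}\,\delta+o(\delta).\label{linear}
\end{equation}
For $n=2$ all $\zeta_\lambda$ are real and $V\equiv0$. The difference between 2:1 and 3:1 fronts thus comes from the factor $\im\zeta_\lambda^j$, which makes the action of the left edge on the right one differ from the reverse action.

\section{Forcing near the Hopf point}
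\label{sec:hopf}

We verify (H1)--(H3) for Eq.~(\ref{kee}) by approximating its period map with that of a solvable equation. This requires the normal form of the model, an error estimate, and a persistence argument.

\subsection*{Normal form}

At $p_{CO}=p_H\approx4.53\times10^{-5}$, about 2\% below the pressure used in Ref.~\cite{DMK}, the unforced model has the steady state $(u,v,w)\approx(0.31691,0.11720,0.34034)$ with Jacobian
\begin{equation}
J\approx\begin{pmatrix}-47.757&-89.939&0\\-70.512&-127.191&4.5038\\7.2291&0&-1.61\end{pmatrix}.
\end{equation}
For wave number $k$ the characteristic polynomial is
\begin{align*}
z^3&+(176.56+Dk^2)z^2+(14.146+128.8Dk^2)z\\&+2497.6+204.8Dk^2.
\end{align*}
Its Hurwitz determinant vanishes at $k=0$ and increases with $k^2$. Hence this is a Hopf point with frequency $\omega\approx3.761$, and all modes with $k\neq0$ are damped.

Let $\mathbf e$ and $\mathbf e^\dagger$ be the right and left eigenvectors for $i\omega$, with $e_1=1$ and $\mathbf e^\dagger\cdot\mathbf e=1$. Let $Q$ and $C_3$ be the second and third derivatives of the kinetics, and put $R_k=(ik\omega-J)^{-1}$. Write $F_0,F_1,F_2$ for the Taylor coefficients of $(1-u^3,0,0)$ at the steady state, and $f_0=-k_1p_H/2$. The nonresonant responses up to second order are
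\begin{align*}
\mathbf h_0&=R_0Q(\mathbf e,\bar{\mathbf e}),\qquad\mathbf h_2=\tfrac12R_2Q(\mathbf e,\mathbf e),\\
\mathbf f_k&=R_kF_0\quad(k=0,2,3),\\
\mathbf m_0&=R_0[Q(\mathbf f_3,\bar{\mathbf f}_3)+2F_1\re f_{3,1}],\\
\mathbf m_2&=R_2[Q(\bar{\mathbf e},\mathbf f_3)+F_1],\\
\mathbf m_4&=R_4[Q(\mathbf e,\mathbf f_3)+F_1].
\end{align*}
Collecting the resonant terms in the usual way \cite{Kuznetsov} gives
\begin{align*}
b&=-\mathbf e^\dagger\!\cdot[Q(\mathbf e,\mathbf h_0)+Q(\bar{\mathbf e},\mathbf h_2)+\tfrac12C_3(\mathbf e,\mathbf e,\bar{\mathbf e})],\\
g_2&=f_0\mathbf e^\dagger\!\cdot[Q(\bar{\mathbf e},\mathbf f_2)+F_1],\\
g_3&=f_0\mathbf e^\dagger\!\cdot[Q(\bar{\mathbf e},\mathbf m_2)+Q(\bar{\mathbf h}_2,\mathbf f_3)\\
&\qquad+\tfrac12C_3(\bar{\mathbf e},\bar{\mathbf e},\mathbf f_3)+F_1\bar h_{2,1}+F_2],\\
g_0&=f_0^2\mathbf e^\dagger\!\cdot[Q(\mathbf e,\mathbf m_0)+Q(\bar{\mathbf f}_3,\mathbf m_4)+Q(\mathbf f_3,\bar{\mathbf m}_2)\\
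&\qquad+C_3(\mathbf e,\mathbf f_3,\bar{\mathbf f}_3)+F_1(m_{4,1}+\bar m_{2,1})\\
&\qquad+4F_2\re f_{3,1}].
\end{align*}
The complex diffusion coefficient is $d=De_1^\dagger\equiv d_r(1+i\alpha)$. The critical eigenvalue $z_H(p_0)$ has derivative $z_H'=k_1\mathbf e^\dagger\cdot[Q(\mathbf e,\mathbf f_0)+F_1]$. Substituting the vectors of Table~\ref{tab},
\begin{align}
b&\approx157+217i,&d&\approx14.5(1-0.42i),\notag\\
g_2&\approx-1.8+20.6i,&g_3&\approx78-33i,\notag\\
g_0&\approx-84-32i,&z_H'&\approx k_1(1.73+0.29i).\label{coef}
\end{align}
We shall use only that $g_2$ and $g_3$ are nonzero and that $d_r$, $\re b$, $\im b$, $\im b-\alpha\re b$, $\re z_H'$ and $-\re g_0$ are positive.

\begin{table*}
\caption{Vectors entering the normal form coefficients.}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{lccc}
&$u$&$v$&$w$\\
$\mathbf e$&$1$&$-0.5310-0.0418i$&$0.6954-1.6244i$\\
$\mathbf e^\dagger$&$0.3615-0.1512i$&$-0.2523+0.1144i$&$0.0065+0.3049i$\\
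$\mathbf h_0$&$-2.588$&$4.424$&$17.058$\\
$\mathbf h_2$&$0.793-3.674i$&$0.797+2.016i$&$-2.592-4.386i$\\
$\mathbf f_0$&$0.0794$&$-0.0314$&$0.3564$\\
$\mathbf f_2$&$-0.0244-0.1242i$&$0.0134+0.0680i$&$-0.1189-0.0020i$\\
$\mathbf f_3$&$-0.00822-0.06990i$&$0.00636+0.03815i$&$-0.04462-0.00110i$\\
$\mathbf m_0$&$-0.0143$&$0.0233$&$0.0780$\\
$\mathbf m_2$&$-0.5640-0.0670i$&$0.2499-0.1326i$&$-0.5931+0.4656i$\\
$\mathbf m_4$&$-0.2251-0.0367i$&$0.0879-0.1604i$&$-0.2436+0.1073i$
\end{tabular}
\end{ruledtabular}
\end{table*}

\subsection*{Accuracy of the reduction}

The next lemma is a version of the Ginzburg-Landau approximation theorem \cite{SU}, adapted to period maps. Consider $X_t=\mathcal LX+N(X,t)$ with $\mathcal L=J+\mathsf D\nabla^2$. Here $J$ is any matrix whose undamped eigenvalues are $\pm i\omega$, or $0$, with spectral projector $\Pi$. All other modes of $\mathcal L$ are damped, uniformly for large $k$. Let $\mathcal L_0$ be the operator $J+d\nabla^2$ on the range of $\Pi$, where $d$ is the projected diffusion coefficient and $\re d>0$.

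Let $\epsilon$ be small and $q=2$ or $4$. Suppose that $N_X=O(\epsilon)$ for $X=O(\epsilon)$. Suppose also that a polynomial substitution $X=Z+H(Z,t)$, with $Z$ in the range of $\Pi$, turns solutions of $\dot Z=JZ+\mathcal N(Z,t)$ into solutions of the kinetic equations up to a residual $O(\epsilon^{q+2})$. We require $H,H_Z=O(\epsilon)$ and $\mathcal N=O(\epsilon^{q+1})$, and that all these orders are preserved by $\epsilon\partial_Z$. Put $S=\Pi(1-\nabla^2)^{-1}$ and define $Y$ by $X=Y+H(SY,t)$.

\textbf{Lemma 1.} \emph{Let $Y(0)=O(\epsilon)$, and let $Y^0$ solve $Y^0_t=\mathcal L_0Y^0+\mathcal N(Y^0,t)$ with $Y^0(0)=\Pi Y(0)$. As long as $Y^0=O(\epsilon)$ and $t=O(\epsilon^{-q})$,}
\begin{equation}
\|Y-Y^0\|\le C\epsilon/(1+t)+C\epsilon^2\ln^2\epsilon.\label{approx}
\end{equation}
\emph{The same holds for derivatives with respect to $Y(0)/\epsilon$ and to the scaled parameters, in the weighted norms of Eq.~(\ref{local}) on the scale $x\sim\epsilon^{-q/2}$.}

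\emph{Proof.} For small $k$, the symbols of $e^{t\mathcal L}$ and $e^{t\mathcal L_0}\Pi$ differ by $O((k^2+tk^4)e^{-ctk^2})$ and by exponentially damped terms. For other $k$ both decay exponentially in $t$. As $k\to\infty$, the first tends to the propagator of the immobile species with a correction $O(k^{-2})$. Together with the corresponding bounds on $k$-derivatives, this gives the kernel estimates
\begin{equation}
\|e^{t\mathcal L}-e^{t\mathcal L_0}\Pi\|+\|(1-S)e^{t\mathcal L}\|\le C/(1+t).\label{kernel}
\end{equation}
Shifting $k$ by $O(i\epsilon^{q/2})$ gives the weighted versions. The no-flux walls are handled by reflection.

Let $\beta(t)=\|(1-S)Y\|$. We have $\nabla^2S=-\Pi(1-S)$ and $\|\nabla SY\|^2\le C\|SY\|\,\|\nabla^2SY\|$. Hence $\nabla^2H(SY,t)$ and $H_ZS\mathsf D\nabla^2Y$ are $O(\epsilon\beta)$. So is the change in $N$ when $X$ is replaced by $SY+H$. Substituting for $X$ and inverting $1+H_ZS$ therefore yields
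\begin{equation}
Y_t=\mathcal LY+\mathcal N(SY,t)+O(\epsilon\beta+\epsilon^{q+2}).\label{Y}
\end{equation}
By Duhamel's formula and Eq.~(\ref{kernel}),
\begin{equation*}
\beta(t)\le\frac{C\epsilon}{1+t}+C\int_0^t\frac{\epsilon\beta(t')+\epsilon^{q+1}}{1+t-t'}\,dt',
\end{equation*}
so $\beta\le C\epsilon|\ln\epsilon|/(1+t)$. The time integral of the error in Eq.~(\ref{Y}) is then $O(\epsilon^2\ln^2\epsilon)$. The Lipschitz constant of $\mathcal N$ is $O(\epsilon^q)$. A second use of Eq.~(\ref{kernel}) and Gronwall's inequality gives Eq.~(\ref{approx}), which also keeps $Y$ of order $\epsilon$.

A variation $Y'$ obeys the linearization of Eq.~(\ref{Y}). In weighted norm its error term is bounded by a multiple of $\epsilon\|(1-S)Y'\|+(\beta+\epsilon^{q+1})\|Y'\|$, so the same two estimates apply. Higher variations and parameter derivatives add sources of the same orders. $\square$

Thus the rescaled evolution map over a fixed slow time converges, with its derivatives, to that of the amplitude equation. The damped components are mapped to zero in the limit.

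\subsection*{Persistence of the edge}

The limiting equations used below, Eqs.~(\ref{quintic}) and (\ref{cgle}), have a stable edge with $B=0$, interior decay rate 1 and a larger exterior decay rate. They are invariant under multiplication by $\zeta=e^{2\pi i/n}$. Their map $\Psi^0_a$ is $\zeta$ times the flow over a scaled time $P/n$, where we are free to take $P$ small.

\textbf{Lemma 2.} \emph{Let $\Psi_a$ commute with translations and reflections, and be sufficiently close to $\Psi_a^0$ in the sense of Lemma 1. Then (H1)--(H3) hold for $\Psi_a$ with $m=1$ and $\vartheta=3/4$. The tail modes have the same number and the same $\zeta_\lambda$, and $a^*$, $\chi$, $\lambda$ and $K_\lambda$ are close to their limiting values.}

\emph{Proof.} The limiting linearized operator is sectorial. Since $\vartheta$ is below both decay rates, zero is an isolated simple eigenvalue for each of the weights $1$, $\min(1,e^{-\vartheta x})$ and $1+e^{\vartheta x}$. For small $P$ it is the only point of the spectrum that $z\mapsto e^{Pz}$ maps to 1. Also for small $P$, the symbol of $1-M_B$ on $e^{-\lambda x}$ is singular in $0\le\re\lambda\le2\vartheta$ only at $\lambda=1$.

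The stable homogeneous states persist. Seek a $y$-independent edge with a limit at $-\infty$ and with $E-B=O(e^{-\vartheta x})$. Because $\chi\ne0$, the implicit function theorem solves $\Phi_a(E)=E$ for $(a,E)$, with the limiting functional $\psi$ of $E$ prescribed. The solutions form a smooth curve. By uniqueness this curve consists of the translates of one edge, so $E$ is smooth and $E_x=O(e^{-\vartheta x})$. Perturbation theory for the isolated eigenvalue gives (H2) and the bound on $\psi$.

By Eq.~(\ref{local}), $(1-M_B)(E-B)=O(\min(1,e^{-2\vartheta x}))$. The convolution operator $1-M_B$ remains invertible for both weights $e^{-\vartheta x}$ and $e^{-2\vartheta x}$. The two inverses differ by the residues of the inverse symbol between the lines $\re\lambda=\vartheta$ and $2\vartheta$. Each pole is a simple root of the equation which sets an eigenvalue of the symbol of $\Psi'(B)$ equal to $\zeta$ or $\bar\zeta$. These roots and their residues depend continuously on the map. This gives Eq.~(\ref{tail}) and the continuity of $K_\lambda$. $\square$

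In the applications, $T$ contains a number of cycles of $\omega_f$ congruent to 1 modulo $n$. Passing to the frame that rotates at $\omega_f/n$ then produces the factor $\zeta$. The strip may have any fixed width in scaled units.

\section{2:1 forcing}
\label{sec:2}

For the forcing (\ref{f2}) with $a=O(\epsilon^2)$, Lemma 1 with $q=2$ leads to
\begin{equation}
A_t=\Lambda A+g_2a\bar A-b|A|^2A+d\nabla^2A,\label{cgle2}
\end{equation}
where $\Lambda=z_H(p_0)-i\omega_f/2$. The pressure and frequency allow any small $\Lambda$ to be selected. Uniform locked states satisfy $|g_2a|^2=|\Lambda-b|A|^2|^2$. Their bifurcation from $A=0$ changes direction where $\Gamma\equiv\re(\Lambda\bar b)$ vanishes \cite{BYK}.

Take $\Lambda$ near a positive multiple of $ib$, with $\Gamma$ small and positive. By Eq.~(\ref{coef}), $\re\Lambda<0$ and $\re(\Lambda\bar d)<0$. At $|g_2a|=|\Lambda|$, the linearization about $A=0$ has negative trace and determinant $|\Lambda-dk^2|^2-|\Lambda|^2$, which is positive for $k\ne0$. There is thus a single neutral mode, with real amplitude $Z$.

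We apply Lemma 1 again, now with $q=4$, a new small parameter $\epsilon$, $\Gamma=O(\epsilon^2)$ and $|g_2a|^2-|\Lambda|^2=O(\epsilon^4)$. To leading order the reduced equation is fixed by the uniform states and the linear growth rate:
\begin{align}
2|\re\Lambda|Z_t&=\big(|g_2a|^2-|\Lambda|^2+2\Gamma Z^2-|b|^2Z^4\big)Z\notag\\
&\quad-2\re(\Lambda\bar d)\nabla^2Z.
\end{align}
With $\Gamma_1=3\Gamma^2/(4|b|^2)$, rescaling gives
\begin{equation}
Z_t=\nabla^2Z-Z+4Z^3-3Z^5+\delta Z,\label{quintic}
\end{equation}
where the scaled control parameter is $\delta=1+(|g_2a|^2-|\Lambda|^2)/\Gamma_1$.

At $\delta=0$ this has the edge $E=(1+e^{2x})^{-1/2}$. The edge is monotone, so zero is the simple top eigenvalue of the linearization. Its decay rates are 1 and 2. Since $\int E_x^2dx=1/4$, the functional is $\psi(h)=4\int E_xh\,dx$, averaged over $y$. Changing the variable of integration to $E$,
\begin{align*}
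\chi&=-4\int E_xE\,dx=2,\\
K&=4\int E_x(12E^2-15E^4)e^x\,dx=-8.
\end{align*}
With $\zeta=-1$ we obtain $W=16e^{-\Delta}$. We now fix the second small parameter and then make the first one small enough. Lemma 2 and Theorem 2(a) give the following result.

\textbf{Theorem 3.} \emph{There is an open set of values $(p_0,\omega_f)$, accumulating at $(p_H,2\omega)$, for which the model (\ref{kee}) with the forcing (\ref{f2}) has a continuous front explosion. Asymptotically, the threshold is}
\begin{equation}
|g_2a^*|^2=|\Lambda|^2-\frac{3[\re(\Lambda\bar b)]^2}{4|b|^2}.
\end{equation}
\emph{In the units of Eq.~(\ref{quintic}), with $\delta$ measured from the exact threshold, $\Delta_0\simeq\ln(4/\delta)$ above it and $v_\Delta\simeq4|\delta|$ below it.}

The bounded front has no drift at the order of Theorem 1, and the exploding front has none at all. In this regime the oscillations of the unforced surface are weakly damped.

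\section{3:1 forcing}
\label{sec:3}

For the forcing (\ref{f3}), let $a_c=O(\epsilon)$ and $\Omega=O(\epsilon^2)$. Lemma 1 with $q=2$ gives
\begin{equation}
A_t=\Lambda A+g_3a_ce^{i\Theta(t)}\bar A^2-b|A|^2A+d\nabla^2A,\label{cgle3}
\end{equation}
with $\Theta=\Omega t-(2a/a_c)\sin\Omega t$ and
\begin{equation}
\Lambda=z_H(p_0)-i\omega_f/3+g_0a_c^2.\label{Lam}
\end{equation}
The values of $\Lambda/a_c^2$ and $\Omega/a_c^2$ can be prescribed freely. For each large integer $\omega_f/\Omega\equiv1$ modulo 3, they determine $a_c$, $p_0$ and $\omega_f$.

Forcing with several frequencies has been used before to adjust the terms of the CGLE \cite{CR}. Here the detuned carrier adjusts the nonlinear frequency shift. Let $a/a_c$ be a second small parameter, with $A=O(a)$ and $\Lambda=O(a^2)$. Then
\begin{equation*}
a_ce^{i\Theta}=a_ce^{i\Omega t}+a(1-e^{2i\Omega t})+O(a^2/a_c).
\end{equation*}
The substitution $A=Z+g_3a_ce^{i\Omega t}\bar Z^2/(i\Omega)+\dots$ removes the oscillating terms. Inserted in the carrier term, it leaves the steady contribution $2i|g_3a_c|^2|Z|^2Z/\Omega$. Lemma 1, with $J=0$ and $q=2$, therefore reduces Eq.~(\ref{cgle3}) to
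\begin{align}
Z_t&=\Lambda Z+g_3a\bar Z^2-\tilde b|Z|^2Z+d\nabla^2Z,\notag\\
\tilde b&=b-2i|g_3a_c|^2/\Omega.
\end{align}
In particular, $\tilde b$ is a positive multiple of $d$ when
\begin{equation}
\Omega=\frac{2|g_3|^2a_c^2}{\im b-\alpha\re b}\approx50\,a_c^2\ \mathrm{s}^{-1}.\label{tune}
\end{equation}

Write $\Lambda=-\mu(1+i\alpha)\lambda_0^2$ and $\tilde b=(1+i\alpha)b_0e^{i\varphi}$, with $\mu,b_0>0$ and $|\lambda_0|=1$. Measure time in units of $1/\mu$, length in units of $(d_r/\mu)^{1/2}$ and $Z$ in units of $(2\mu/b_0)^{1/2}$. After a constant phase rotation,
\begin{equation}
\frac{Z_t}{1+i\alpha}=\nabla^2Z-\lambda_0^2Z+\gamma\bar Z^2-2e^{i\varphi}|Z|^2Z,\label{cgle}
\end{equation}
where $\gamma=|g_3|a\,\{2/[b_0\mu(1+\alpha^2)]\}^{1/2}$.

For $\lambda_0=1$, $\varphi=0$ and $\gamma=3$, the right side is that of the three-state Landau model at phase coexistence \cite{TW}. It has the edge $E=1/(1+e^x)$. The linearization is $-(1+i\alpha)\mathcal H$, where $\mathcal H$ acts on the real and imaginary parts as
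\begin{equation}
\mathcal H_\pm=-\nabla^2+1\mp6E+(4\pm2)E^2.
\end{equation}
The operator $\mathcal H_+$ is nonnegative, and its kernel is spanned by $E_x$ because $E$ is monotone. Also $\mathcal H_-\ge1$.

Regard $1+i\alpha$ as a real matrix whose symmetric part is the identity. An eigenfunction $h$ with eigenvalue $z$ then satisfies $\re z\,\langle h,\mathcal Hh\rangle=-\|\mathcal Hh\|^2$. Hence $\re z$ is at most minus the spectral gap of $\mathcal H$, unless $h\propto E_x$. The same identity for the operators at $x=\pm\infty$ bounds the essential spectrum. The left null functional is
\begin{equation}
\psi(h)=6\int E_x\,\re[(1-i\alpha)h]\,dx,
\end{equation}
averaged over $y$. Since $\psi(E_x)=1$, the zero eigenvalue is simple. The edge is therefore stable for every $\alpha$. Its interior decay rate is 1, and its exterior rates are 1 and 3; the proof of Lemma 2 needs only that all of these exceed $\vartheta$.

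Take $\gamma-3$ as the control parameter. The tail of the other edge, $\zeta^je^{x-\Delta}$, enters the real part of Eq.~(\ref{cgle}) with the factor $6E(1-E)$. Using
\begin{equation*}
\int E_xE^2dx=-\tfrac13,\qquad\int6E_xE(1-E)e^xdx=-2,
\end{equation*}
and dividing the second contribution between the two conjugate modes, we find
\begin{equation}
\chi=2(1+\alpha^2),\qquad K=-6(1+\alpha^2).\label{chiK}
\end{equation}
For $\lambda_0$ near 1, the tail exponents are $\lambda_0$ and $\bar\lambda_0$.

To show that the front moves even when the tail is monotone, we need the phase of $K$ for $\lambda_0=1$ and small $\varphi$. The linearization of the right side of Eq.~(\ref{cgle}) differs from its transpose only in the term $-4e^{i\varphi}|E|^2h$, where $\varphi$ changes sign. The null vector of the transpose is thus $E^\dagger=E_x+i\varphi p+O(\varphi^2)$, with
\begin{equation}
\mathcal H_-p=8E^2E_x<0.
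\end{equation}
The Green function of $\mathcal H_-$ is positive, so $p\sim-c_0e^{-x}$ as $x\to\infty$, with $c_0>0$. Integration by parts shows that $K$ is a positive multiple of the tail amplitude of $E$ times the conjugate tail amplitude of $E^\dagger$. Therefore
\begin{equation}
K=-|K|\,[1-ic_0\varphi+O(\varphi^2)].\label{phase}
\end{equation}

Fix a small $\varphi\neq0$, and let $\arg\lambda_0$ range over a small interval around zero. Take first $a/a_c$ and then $a_c$ small enough. By Lemma 2, the full model satisfies (H1)--(H3) with $\re K<0$ and $\im K\ne0$. Its tail wave number $\kappa$ is continuous and has opposite signs at the two ends of the interval, so it vanishes somewhere in between. Moreover, $\re g_0<0$ and $\Lambda=O(a^2)$ in Eq.~(\ref{Lam}) imply $\re z_H(p_0)>0$. We have proved the following.

\textbf{Theorem 4.} \emph{Arbitrarily close to $p_H$, at pressures where the unforced surface oscillates, the model (\ref{kee}) with the forcing (\ref{f3}) has front explosions of both types. For an open set of $(p_0,\omega_f,a_c)$ the fronts follow the spiral (\ref{spiral}). For other values, where $\kappa=0$, the explosion is continuous, and the front propagates with a nonzero velocity that vanishes linearly as $a\downarrow a^*$. In both cases an exploding front has $v_f=0$.}

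Equations (\ref{chiK}) and (\ref{phase}) make the laws explicit. To leading order near the tuning (\ref{tune}) and $\lambda_0=1$,
\begin{equation}
a^*=\frac{3}{|g_3|}\sqrt{\frac{\mu(1+\alpha^2)\re b}{2}}\approx0.34\sqrt\mu,
\end{equation}
with $\mu$ in s$^{-1}$. For the continuous explosion, put $v_0=6(1+\alpha^2)(d_r\mu)^{1/2}$. Then, in physical units,
\begin{align}
\Delta_0&\simeq\sqrt{d_r/\mu}\,\ln\frac{a^*}{a-a^*}&&(a>a^*),\notag\\
v_f&\simeq\sqrt3\,c_0\varphi\,v_0\,(a/a^*-1)&&(a>a^*),\notag\\
v_\Delta&\simeq2v_0\,(1-a/a^*)&&(a<a^*).
\end{align}

\section{Conclusions and Discussion}

Front explosion has been shown to be a property of the CO oxidation equations in both the 2:1 and the 3:1 resonance, with thresholds and critical amplitudes expressed through the rate constants. Two features seen in the simulations of Ref.~\cite{DMK} follow from the theory for a much wider class of systems. An exploding front does not drift because a shift by whole forcing periods carries one edge into the mirror image of the other while leaving the interior unchanged. The velocity of the bounded front vanishes at a continuous explosion because it is produced entirely by the overlap of the two tails. The spiral law, the unbounded number of coexisting fronts and the ratio (\ref{ratio}) are further predictions.

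The 3:1 simulations of Ref.~\cite{DMK} have $n=3$ and $m=2$, which are coprime. The jump from a thick slow front to a thin fast one, preceded by a long transient, is what Eq.~(\ref{width}) produces just beyond the upper end of a branch. This identification is only a suggestion, since we have not verified (H1)--(H3) for the labyrinthine state at that operating point. Turbulent interiors violate these hypotheses, and the power-law divergence of their width \cite{KLP,HK2} remains outside the theory. Lemmas 1 and 2 also do not say how far from the Hopf point Theorems 3 and 4 continue to hold.

The forcing (\ref{f3}) requires only a modulation of the CO dosing. An experiment that follows the position of a single front as $a$ is varied could distinguish the two scenarios, since the front reverses its direction on a spiral branch and keeps it in the continuous explosion of Theorem 4.

\end{document}
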